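# The budget threshold for every clique in the random graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the budget-constrained random graph process, Builder sees $t$ random edges of $K_n$ one at a time and may buy at most $b$ of them. For every fixed $r\ge6$ and every $t$, we determine the budget needed to build $K_r$, up to a factor polylogarithmic in $n^2/t$. For $K_5$ we determine it up to a constant factor, which proves a conjecture of Antoniuk, Espuny Díaz, Petrova and Stojaković. We also find the exponent of the subgraph query problem for every clique. It equals the value conjectured by Conlon, Fox, Grinshpun and He when $r\equiv0,1\pmod 3$, and is strictly smaller when $r\equiv2\pmod3$ and $r\ge8$.

## 1. Introduction

In the model of Frieze, Krivelevich and Michaeli [5], the edges of $K_n$ are offered in uniformly random order, and Builder decides at once whether to buy each one. A *$(t,b)$-strategy* buys at most $b$ of the first $t$ edges. Throughout, $r$ is fixed and
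$$p=t\Big/\binom n2,\qquad L=\log(1/p),\qquad \nu=(\log n)/L,$$
so that $n=p^{-\nu}$. If $t=o(n^{2-2/(r-1)})$, then asymptotically almost surely (a.a.s.) the offered edges contain no $K_r$.

### Previous results

The optimal budget is known for trees and cycles [5], and for the diamond and fans [8]. Antoniuk, Espuny Díaz, Petrova and Stojaković [2] determined it for wheels, including $K_4$, and for trees with an added universal vertex. For larger cliques they obtained the following.

- Building $K_r$ needs a budget of order at least $\max\{n^{r(r-2)}/t^{\binom r2-1},\,p^{-(r-2)/2}\}$.
- For $K_5$, a budget $\omega(\max\{n^{12}/t^7,\,p^{-5/3}\})$ suffices when $t=\omega(n^{3/2})$. They conjectured that this is optimal.
- For $K_6$, they proposed an upper bound without proof and asked whether it is optimal.

The later paper [6] records the clique problem as wide open.

A related quantity is $f(K_r,p)$, the number of adaptive adjacency queries needed to find $K_r$ in $G(\infty,p)$ with probability $1/2$. Conlon, Fox, Grinshpun and He [3] determined its order for $r\le5$. In general they proved
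$$p^{-(2-\sqrt2)r+O(1)}\le f(K_r,p)=O(p^{-2r/3+c_r}),$$
where $c_r=\frac r{2r-3},\ \frac23,\ \frac{2r+8}{6r-3}$ for $r\equiv0,1,2\pmod 3$ respectively. They conjectured that the upper bound has the right exponent. For $K_6$ their two exponents are $13/4$ and $10/3$. See [1, 4] for related work.

### New results

For an integer $m\ge5$ and $0\le\theta\le\frac12$, define
$$Q\Big(\frac m2+\theta\Big)=\min\{m-2+(m-3)\theta,\ \gamma_m(\theta)\},\qquad
\gamma_m(\theta)=\begin{cases}\frac92+\theta&m=6,\\ \frac{35}6+\frac\theta3&m=7,\\ m-1&\text{otherwise.}\end{cases}$$
The function $Q$ is continuous, nondecreasing and piecewise linear, with $Q(m/2)=m-2$. For $r\ge6$, let $q_r$ be the solution of $q=Q(r-q)$. Substitution gives
$$q_{3k}=2k-\frac{k}{2k-1},\qquad q_{3k+1}=2k,\qquad q_{3k+2}=2k+1-\frac1{2k}.$$
Note that $(r-1)/2<q_r\le r-8/3$. Put
$$\psi(\nu)=Q\big(r-\min\{\nu,q_r\}\big),\qquad b^*=p^{\,1-\psi(\nu)}.$$

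**Theorem 1.** For each $r\ge6$ there is a constant $C_r$ such that the following hold whenever $p\le1/2$.

(a) If $t=\omega(n^{2-2/(r-1)})$ and $b=\omega(b^*)$, then some $(t,b)$-strategy a.a.s. builds $K_r$.

(b) If $t=\Omega(n^{2-2/(r-1)})$ and $b=o(b^*/L^{C_r})$, then every $(t,b)$-strategy a.a.s. fails to build $K_r$.

For $p>1/2$, part (a) and monotonicity show that any $b=\omega(1)$ suffices.

**Theorem 2** (Conjecture 1.4 of [2]). If $t=o(n^{3/2})$ or $b=o(\max\{n^{12}/t^7,(n^2/t)^{5/3}\})$, then every $(t,b)$-strategy a.a.s. fails to build $K_5$.

**Theorem 3.** Let $r\ge6$, $p\to0$ and $p^{-(r-1)/2}\le n\le\infty$. An algorithm making at most $p^{-\psi(\nu)}/L^{C_r}$ adaptive queries to $G(n,p)$ finds $K_r$ with probability $o(1)$. Moreover,
$$p^{-q_r}/L^{C_r}\le f(K_r,p)=O(p^{-q_r}).$$

So the exponent conjectured in [3] is correct for $r\equiv0,1\pmod3$. For $r=3k+2\ge8$ the conjectured exponent is $2k+1-\frac1{2k+1}$, which is too large. For example, the exponent for $K_8$ is $19/4$ rather than $24/5$.

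For $K_6$, Theorem 1 gives:

| range of $t$ | $[n^{8/5},n^{18/11}]$ | $[n^{18/11},n^{5/3}]$ | $[n^{5/3},n^{17/10}]$ | $t\ge n^{17/10}$ |
|---|---|---|---|---|
| order of $b^*$ | $n^{12}/t^{13/2}$ | $n^{21}/t^{12}$ | $n^{16}/t^9$ | $(n^2/t)^{7/3}$ |

In the last three ranges this confirms the exponents proposed in [2]. In the interior of the first range it is polynomially smaller than their proposal.

We do not know whether the factor $L^{C_r}$ can be removed, and we claim no uniformity in $r$.

### Method and notation

For the lower bound, we measure the uncertainty about the eventual clique at the moments when its edges are queried. These measurements nearly satisfy a finite system of piecewise linear inequalities (Section 4). We then analyse that system by running time backwards (Section 5). The idea of stopping when a matching or covering parameter first reaches a given value comes from [3].

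Write $V=[r]$ and $E=\binom r2$. Given an ordering $e_1,\dots,e_E$ of the pairs in $V$, let $H_\tau$ be the graph on $V$ with edges $e_1,\dots,e_{\tau-1}$. Let $\deg_\tau(v,S)$ be the number of $H_\tau$-neighbours of $v$ in $S$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

We use the following Chernoff bound [9, Corollary 2.4]: a binomial variable $Z$ satisfies $\mathbb P(Z\ge x)\le e^{-x}$ whenever $x\ge7\,\mathbb EZ$.

## 2. Upper bounds

**Lemma 4.** Let $w_1,\dots,w_r\in[0,\nu]$ satisfy $w(S):=\sum_{v\in S}w_v\ge\binom{|S|}2$ for all $S\subseteq V$. Suppose there are an ordering $e_1,\dots,e_E$ and sets $S_\tau\supseteq e_\tau$ such that every *cost* $w(S_\tau)-e(H_\tau[S_\tau])$ is at most $q$. If $t=\omega(n^{2-2/(r-1)})$ and $b=\omega(p^{1-q})$, then some $(t,b)$-strategy a.a.s. builds $K_r$. Also, $\omega(p^{-q})$ queries suffice to find $K_r$ in $G(\infty,p)$ with probability $1-o(1)$.

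*Proof.* Let $\xi\to\infty$ slowly. Take disjoint vertex sets $U_v$, $v\in V$, of sizes $\min\{\lfloor n/r\rfloor,\lceil\xi p^{-w_v}\rceil\}$. Call a copy of a subgraph of $K_r$ *partite* if it maps each vertex $v$ into $U_v$.

Give all pairs independent uniform stamps in $[0,1]$, and offer them in order of their stamps. Builder can generate the ordered stamps privately, and this randomness can afterwards be fixed by averaging. A.a.s. every pair with stamp at most $p/2$ is among the first $t$ offers.

Split $[0,p/2]$ into $E$ equal rounds. A pair between the two parts indexed by $e_\tau$ is *timely* if it is offered in round $\tau$. Pairs are timely independently, with probability $p/(2E)$. In round $\tau$, Builder buys a timely pair exactly when it completes a partite copy of $H_{\tau+1}[S_\tau]$ in her graph.

By induction on $\tau$, she buys every partite $K_r$ whose pairs are all timely. Her expected spending in round $\tau$ is at most the expected number of timely partite copies of $H_{\tau+1}[S_\tau]$, which is $O(\xi^rp^{1-q})=o(b)$. So a.a.s. the budget is never exhausted.

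For $|S|\ge2$, the expected number $\mu_S$ of timely partite cliques on $S$ tends to infinity. If some $v\in S$ has $|U_v|\ge\xi p^{-w_v}$, this follows from $w(S)\ge\binom{|S|}2$. Otherwise it follows from $np^{(r-1)/2}\to\infty$. By Chebyshev's inequality, the probability that there is no timely partite $K_r$ is at most $\sum_{|S|\ge2}1/\mu_S=o(1)$.

In the query model, use round $\tau$ to query every pair that would complete such a copy. The expected number of queries is $O(\xi^rp^{-q})$, and the same argument applies. ∎

*Proof of Theorem 1(a) and of the upper bound in Theorem 3.* Put $W=\min\{\nu,q_r\}$ and $q=Q(r-W)$, so that $W\le q$. Write $r-W=m/2+\theta$ with $5\le m\le r$ and $0\le\theta\le\frac12$, and put $c=r-m$.

Give the vertices $1,\dots,c$ the weights $0,\dots,c-1$. Give the other vertices weights $c+a_1,\dots,c+a_m$, where
$$0\le a_i\le m/2-\theta,\qquad \sum_i a_i=\binom m2. \tag{1}$$
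All weights are then at most $W$. Any $j\ge1$ of the $a_i$ sum to at least $\binom m2-(m-j)m/2\ge\binom j2$. Hence $w(S)\ge\binom{|S|}2$ for every $S$.

Order the pairs $iv$ with $i\le c$ and $i<v$ first, lexicographically, and use the sets $\{1,\dots,i,v\}$. Their costs are at most $W\le q$. For each remaining pair we use a set $[c]\cup S'$. Its cost is $a(S')$ minus the number of earlier pairs inside $S'$. Unless stated otherwise, $S'$ is the pair itself. Each of the following choices satisfies (1).

1. Take all $a_i=(m-1)/2$. Every remaining pair costs $m-1$.

2. Take $a_1=(m-1)\theta$ and all other $a_i=m/2-\theta$. The pairs at the light vertex come first and cost $m/2+(m-2)\theta$. For each other pair, add the light vertex to $S'$. The cost is then $m-2+(m-3)\theta$, which is at least the previous cost because $m\ge5$.

3. For $m\in\{6,7\}$, take four heavy vertices with $a_i=m/2-\theta$. The others have $a_i=(3+4\theta)/2$ if $m=6$, and $a_i=(7+4\theta)/3$ if $m=7$. The pairs meeting a light vertex come first and cost at most $\gamma_m(\theta)$. For each pair of heavy vertices, add all light vertices to $S'$. The cost is then $m-2+2\theta\le\gamma_m(\theta)$.

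The best choice has all costs at most $Q(m/2+\theta)=q$, so Lemma 4 applies. Since any $\omega(p^{-q_r})$ queries suffice in $G(\infty,p)$, we also get $f(K_r,p)=O(p^{-q_r})$. ∎

The first two choices are versions of the common-neighbourhood strategies in [2, 3].

## 3. From budgets to queries

In proving Theorems 1(b) and 2 we may pass to subsequences. The case $t=o(n^{2-2/(r-1)})$ is a first moment calculation. If $p$ is bounded away from zero, the hypotheses give $b=o(1)$. So assume that $p\to0$ and $t=\Omega(n^{2-2/(r-1)})$. Let $p'\ge2p$ be a constant multiple of $p$ with $n\ge(p')^{-(r-1)/2}$.

**Lemma 5.** Every $(t,b)$-strategy yields a randomised query algorithm on $G(n,p')$ that receives at most $b$ positive answers and makes at most $b/p'$ queries in expectation. Its probability of finding $K_r$ is at least the strategy's success probability minus $o(1)$.

*Proof.* Go through all pairs in uniformly random order. If Builder would buy the current pair were it offered now, query it, and offer it exactly when the answer is positive. Otherwise offer it with probability $p'$, using a private coin. Stop after $t$ offers.

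Each pair is offered independently with probability $p'$. So the offers form an initial segment of the random graph process, and a.a.s. there are $t$ of them. The positive answers are exactly the purchases. Each query is positive with conditional probability $p'$, which gives the bound on the expected number of queries. ∎

We shall use two further observations. First, private randomness can be fixed by averaging. Second, an algorithm making at most $N$ queries can be run on $2N$ vertices, by relabelling the vertices in order of first appearance.

## 4. Information profiles

For a set function $h$, write $h(A\mid U)=h(A\cup U)-h(U)$.

**Definition.** A *$(W,q)$-profile* consists of an ordering $e_1,\dots,e_E$ and functions $h_1,\dots,h_{E+1}:2^V\to\mathbb R$, vanishing on $\emptyset$, with the following properties.

- **(P1)** $0\le h_{\tau'}(A\mid U')\le h_\tau(A\mid U)\le W|A|$ whenever $\tau\le\tau'$ and $U\subseteq U'$.
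- **(P2)** $h_\tau(e_\tau)\le q$.
- **(P3)** $h_{\tau+1}(e_\tau)\le h_\tau(e_\tau)-1$, and $h_{\tau+1}(e_\tau\mid U)\le\max\{0,h_\tau(e_\tau\mid U)-1\}$ for all $U$.
- **(P4)** If $U\subseteq S\subseteq V-v$, then either $h_\tau(y\mid U+v)\le0$ for some $y\in S\setminus U$, or
$$h_\tau(v\mid S)\le\max\{0,\ h_\tau(v\mid U)-\deg_\tau(v,S\setminus U)\}.$$

In a *$\delta$-approximate* profile, each inequality may fail by at most $\delta$.

Informally, just before the edge $e_\tau$ of the eventual clique is queried, there are $p^{-h_\tau(A)}$ candidates for the vertices indexed by $A$.

**Proposition 6.** Let $p\to0$. Consider a deterministic algorithm making at most $N$ distinct queries to $G(n,p)$, where $n=p^{-W}$, $2N=p^{-q}$ and $W\le q\le r$. Either it finds $K_r$ with probability $O(L^{-2})$, or an $O(\log L/L)$-approximate $(W,q)$-profile exists.

To prove this, let $X\in[n]^V$ be an ordered clique found by the algorithm, chosen by a fixed rule. If the algorithm fails, let $X$ be a fixed tuple. Define
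$$\pi_s(x_A\mid x_U)=\mathbb P(X_A=x_A\mid X_U=x_U,\text{ the first $s$ answers}),$$
with value $0$ if the condition is impossible.

On success, order the pairs in $V$ according to when their images are queried. Let $s_\tau$ be the number of answers received before the image of $e_\tau$ is queried, and let $s_{E+1}=N$. Put
$$h_\tau(A)=-L^{-1}\log\pi_{s_\tau}(X_A).$$
Then $h_\tau(A\mid U)=-L^{-1}\log\pi_{s_\tau}(X_A\mid X_U)\ge0$.

The times $s_\tau$ are not stopping times, so we need estimates that hold at all times simultaneously. For disjoint $A,U\subseteq V$, an *$(A\mid U)$-list* assigns to each $x_U\in[n]^U$ an increasing sequence of sets $\mathcal L_s(x_U)\subseteq[n]^A$, where $\mathcal L_s$ is determined by the first $s$ answers. It has *size at most $\lambda$* if these sets always have at most $\lambda$ elements. It *captures $X$ at time $s$* if $X_A\in\mathcal L_s(X_U)$.

The next lemma is modelled on the correspondence between Kolmogorov complexity and enumerable sets.

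**Lemma 7.**

(i) Given a list of size at most $\lambda$, with probability at least $1-L^{-4}$ we have $\pi_s(X_A\mid X_U)\ge1/(L^4\lambda)$ at every time $s$ at which it captures $X$.

(ii) For each $\lambda\ge1$ there is a list of size at most $L^4\lambda$ which, with probability at least $1-L^{-4}$, captures $X$ at every time $s$ with $\pi_s(X_A\mid X_U)\ge1/\lambda$.

*Proof.* Condition throughout on $X_U=x_U$.

(i) For each $x_A$, stop at the first time when $x_A$ is listed and $\pi_s(x_A\mid x_U)<1/(L^4\lambda)$. The probability that we stop and $X_A=x_A$ is at most $\mathbb P(x_A\text{ is ever listed})/(L^4\lambda)$. Sum over $x_A$.

(ii) List $x_A$ as soon as $\pi_s(x_A\mid x_U)\ge1/\lambda$. Stopping at that time shows that $\mathbb P(x_A\text{ is ever listed})\le\lambda\,\mathbb P(X_A=x_A)$. So the expected final size is at most $\lambda$. Truncate the list at size $L^4\lambda$ and apply Markov's inequality. ∎

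*Proof of Proposition 6.* Below, $\delta$ denotes a quantity $O(\log L/L)$ that may change from line to line.

Part (i), applied to the full list $[n]^A$, gives $h_\tau(A\mid U)\le W|A|+\delta$. Apply (ii) for all $A,U$ and all powers of two $\lambda\le2L^4n^r$, and call the resulting $O(L)$ lists *standard*. Outside an event of probability $O(L^{-3})$, the following holds on success:

$(*)$ For all $\tau,A,U$, some standard $(A\mid U)$-list of size at most $p^{-h_\tau(A\mid U)-\delta}$ captures $X$ at time $s_\tau$.

We now build further lists, each from at most two standard lists, and apply (i) to them. We do so in advance for all $O(L^2)$ possible choices, so the total failure probability is $O(L^{-2})$. Where a size bound holds only with high probability, we truncate the list at that bound.

**(P1).** We may assume that $A\cap U'=\emptyset$. An $(A\mid U)$-list is then also an $(A\mid U')$-list, and once it captures $X$ it continues to do so. Apply $(*)$ and (i).

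**(P2).** At time $s$, list the first $s+1$ queried pairs, in both orders. This list has size at most $2N$ and captures $X$ at time $s_\tau$.

**(P3).** Let $e=e_\tau$ and $A=e\setminus U$. We may assume $A\ne\emptyset$. Take the $(A\mid U)$-list from $(*)$, of size at most an integer $\lambda$. Put $x_A$ in a new list when the image of $e$ under $(x_A,x_U)$ is queried while $x_A$ is in the old list, and the answer is positive. The new list captures $X$ at time $s_{\tau+1}$.

For each $x_U$, its size is stochastically dominated by $2\operatorname{Bin}(\lambda,p)$. By the Chernoff bound, it is at most $14p\lambda+2L^2$ for every $x_U$, except with probability $n^re^{-L^2}$. If $U=\emptyset$, it is at most $2L^4p\lambda$ except with probability $L^{-4}$, by Markov's inequality. Now (i) gives both inequalities.

**(P4).** We first show, by the usual argument with edge-disjoint copies, that $G=G(n,p)$ has the following property with probability $1-O(p)$.

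$(\dagger)$ Let $1\le j\le r$ and $\alpha\ge1$ be integers, and put $\mu=\lceil9\alpha p^j+L^2\rceil$. For every $\mathcal A\subseteq[n]$ with $|\mathcal A|\le\alpha$, there is a set $F$ of at most $3r^2L\alpha$ edges such that, in $G-F$, every $j$-set has fewer than $\mu$ common neighbours in $\mathcal A$.

Indeed, the probability that there are $i$ edge-disjoint copies of $K_{j,\mu}$ with their $\mu$-sides in $\mathcal A$ is at most
$$\big(n^j(e\alpha p^j/\mu)^\mu\big)^i\le e^{-i\mu}.$$
There are at most $e^{2rL\alpha}$ choices of $\mathcal A$. Take $i=\lceil3rL\alpha/\mu\rceil$ and sum over $\mathcal A$, $\alpha$ and $j$. The edges of a maximal edge-disjoint family of such copies then form the required set $F$.

Now let $Z$ be the set of $H_\tau$-neighbours of $v$ in $S\setminus U$, and let $j=|Z|$. If $j=0$, use (P1). Otherwise take from $(*)$ a $(v\mid U)$-list and an $(S\setminus U\mid U)$-list, of sizes at most the integers $\alpha$ and $\beta$ respectively.

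Fix $x_U$. A tuple $(x_v,x_{S\setminus U})$ *appears* once both its parts are listed and the vertices $x_y$, $y\in Z$, are distinct and known to be adjacent to $x_v$. It *uses* these $j$ edges. Process tuples as they appear, breaking ties by a fixed rule. Call an edge *saturated* if it is used by $\Lambda=\lceil\beta\mu/\alpha\rceil$ accepted tuples. Accept a tuple unless it uses a saturated edge.

Apply $(\dagger)$ to the final list for $v$. At most $\beta\mu$ accepted tuples avoid $F$, and at most $\Lambda|F|$ use an edge of $F$. So there are $O(L\alpha\Lambda)=O(L(\alpha+\beta\mu))$ accepted tuples, and hence $O(L\alpha)$ saturated edges. The accepted tuples form a list. So do the saturated edges, taken in both orders.

The tuple given by $X$ has appeared by time $s_\tau$. If it was rejected, then (i) gives $h_\tau(\{v,y\}\mid U)\le h_\tau(v\mid U)+\delta$ for some $y\in Z$. This is the first alternative of (P4). If it was accepted, then (i) gives
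$$h_\tau(S+v\mid U)\le\max\Big\{h_\tau(v\mid U),\ h_\tau(S\mid U)+\max\{0,h_\tau(v\mid U)-j\}\Big\}+\delta.$$
The first term of the outer maximum gives the first alternative, and the second term gives the second. ∎

## 5. The deterministic inequality

**Proposition 8.** Let $r\ge6$. If a $(W,q)$-profile exists and $W\le q$, then $q\ge\psi(W)$.

### 5.1. Closures

Put $\operatorname{cl}_\tau(A)=\{v:h_\tau(v\mid A)=0\}$. By (P1), this is a closure operator, it grows with $\tau$, and $h_\tau(\operatorname{cl}_\tau A)=h_\tau(A)$. Say that $D$ is *closed in $T$ at stage $\tau$* if $\operatorname{cl}_\tau(D)\cap T=D$. It is then closed in $T$ at all earlier stages too.

Define
$$\varphi_\tau(A)=h_\tau(A)+e(H_\tau[A]),\qquad x_k=\sum_{i=k}^{r-1}(i-W).$$
The sequence $x_k$ is concave. Let $\operatorname{miss}_\tau(K)$ be the number of non-edges of $H_\tau[K]$. We need three facts.

- **(F1)** $\varphi_\tau(V)\ge E$ for all $\tau$.
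- **(F2)** If $D$ is closed in $T$ at stage $\tau$, then $\varphi_\tau(T\mid D)\le\varphi_\sigma(T\mid D)\le W|T\setminus D|$ for all $\sigma\le\tau$.
- **(F3)** If $K=\operatorname{cl}_\tau(A)$, then $h_\tau(A)\ge x_{|K|}+\operatorname{miss}_\tau(K)$.

For (F1), write $h(V)=h(e_\sigma)+h(V\mid e_\sigma)$. By (P1) and (P3), $h_{\sigma+1}(V)\le h_\sigma(V)-1$. So $\varphi_\tau(V)\ge\varphi_{E+1}(V)\ge E$.

For (F2), suppose $\sigma<\tau$ and $e_\sigma$ lies in $T$ but not in $D$. Closedness gives $h_{\sigma+1}(e_\sigma\mid D)>0$, so the same argument gives $h_{\sigma+1}(T\mid D)\le h_\sigma(T\mid D)-1$. For other $\sigma$, use (P1). Finally, $\varphi_1(T\mid D)\le W|T\setminus D|$ by (P1).

For (F3), combine (F1) and (F2) to get $E\le\varphi_\tau(K)+W(r-|K|)$, and rearrange.

### 5.2. Packings

An *$M$-packing* in a graph is a vertex-disjoint union of edges and at most one odd cycle, covering at least $M$ vertices. If a graph has an $M$-packing, then it has an $(M-2)$-packing after any one vertex is deleted. The next lemma is a variant of Ore's degree-sum argument.

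**Lemma 9.** Suppose $H$ has no $M$-packing but $H+uz$ has one. Then one of the following holds.

(a) $H-u-z$ has an $(M-2)$-packing, and $\deg_Hu+\deg_Hz\le M-2$.

(b) $M$ is odd, both $H-u$ and $H-z$ have $(M-1)$-packings, and $\deg_Hu,\deg_Hz\le(M-1)/2$.

*Proof.* First suppose that some $M$-packing $P$ of $H+uz$ has $uz$ on its cycle $u=v_1,v_2,\dots,v_l=z$. Both $P-u$ and $P-z$ have perfect matchings in $H$. So $P$ has exactly $M$ vertices, and $M$ is odd. The graph $H$ would have an $M$-packing if $u$ were adjacent to a vertex outside $P$, to both ends of an isolated edge of $P$, or to some $v_i$ with $i$ odd. Hence $\deg_Hu\le(M-1)/2$, and likewise for $z$. This gives (b).

Otherwise, take an $M$-packing $P$ of $H+uz$ with the fewest vertices. Then $uz$ is an isolated edge of $P$, and $P'=P-u-z$ has $M-2$ or $M-1$ vertices. Neither $u$ nor $z$ has an $H$-neighbour outside $P'$.

No edge $xy$ of $P'$ has $ux,zy\in H$, since this would give either an $M$-packing of $H$ or a packing as in the first paragraph. Consider the permutation of $V(P')$ that swaps the ends of each isolated edge and rotates the cycle. It maps $N_H(u)$ to a set disjoint from $N_H(z)$. So $\deg_Hu+\deg_Hz\le|V(P')|$, which gives (a) if $|V(P')|=M-2$.

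If $|V(P')|=M-1$, then $P'$ has no cycle, by minimality, so $M$ is odd. Neither $u$ nor $z$ forms a triangle with an edge of $P'$. This gives (b). ∎

### 5.3. Parameters

We begin the proof of Proposition 8. If $W\ge q_r$, then $q\ge q_r=\psi(W)$. So assume $W<q_r$. By (F1) and (P1), $E\le h_1(V)\le rW$. We may therefore write $r-W=m/2+\theta$ with $5\le m\le r$ and $0\le\theta\le\frac12$.

Suppose for a contradiction that $q<Q(m/2+\theta)$. Put
$$c=r-m,\qquad g=r-1-W=\frac m2-1+\theta,\qquad \eta=m-1-q>0.$$
Since $W\le q<m-1$, we have $c<g\le(m-1)/2$. Also $x_{r-j}=\sum_{i=0}^{j-1}(g-i)$.

Let $\tau_0=E-m+2$, so that $H_{\tau_0}$ has exactly $m-1$ non-edges. Choose a set $C$ maximising $|C|-h_{\tau_0}(C)$ subject to $|C|\le c$. Put
$$k_0=|C|,\qquad h_0=h_{\tau_0}(C),\qquad d=c-k_0,\qquad m'=r-k_0=m+d.$$
Comparison with the empty set gives $h_0\le k_0<g$. By (P1),
$$|Y|-h_\tau(Y)\le k_0-h_0\qquad\text{whenever }|Y|\le c\text{ and }\tau\le\tau_0. \tag{2}$$

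Define
$$M_0=\begin{cases}4&\text{if }(m,m')=(5,5)\text{ or }(6,6),\\ 6&\text{if }(m,m')=(6,7)\text{ or }(7,7),\\ m'&\text{otherwise,}\end{cases}$$
and call the four listed pairs *exceptional*. Put
$$J=\lfloor M_0/2\rfloor,\qquad B=\lfloor(M_0-1)/2\rfloor,\qquad a=m'-1-B.$$
The exceptional pairs have $a=3,4,4,4$ respectively, and otherwise $a=\lfloor m'/2\rfloor$. In all cases $a\ge\max\{3,(m-1)/2\}$, and $a\ge4$ if $m\ge6$.

**Claim.** $H_{\tau_0+1}[V\setminus C]$ has an $M_0$-packing.

*Proof.* This graph has $m'$ vertices and at most $m-2$ non-edges. If the claim fails, extend the graph to a maximal one with no $M_0$-packing, and apply Lemma 9 to a non-edge $uz$. The degrees of $u$ and $z$ sum to at most $2B$, so at least $2a-1$ non-edges meet $\{u,z\}$.

This exceeds $m-2$ unless $M_0=m'=m$ is odd, in which case $m\ge9$. In that case all non-edges meet $\{u,z\}$, and both degrees equal $(m-1)/2\ge4$. An edge at $z$, a disjoint triangle at $u$ and a perfect matching of the remaining vertices then form an $M_0$-packing, a contradiction. ∎

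### 5.4. The backward procedure

We maintain a stage $\tau$, sets $D\subseteq T$ and an integer $M$, with two invariants:

- $D$ is closed in $T$ at stage $\tau$;
- $H_{\tau+1}[T\setminus D]$ has an $M$-packing.

Start with $\tau=\tau_0$, $D=\operatorname{cl}_{\tau_0}(C)$, $T=V$ and $M=M_0-2(|D|-k_0)$.

While $M\ge1$, decrease $\tau$ as far as the second invariant allows. Then $e_\tau=uz$ lies in $T\setminus D$, and Lemma 9 applies to $H_\tau[T\setminus D]$. If (a) holds, let $z$ be an endpoint of smaller degree in this graph. Make one of the following moves.

- **Type 1:** (a) holds and $h_\tau(z\mid T-z)=0$. Remove $z$ from $T$, and decrease $M$ by $2$.
- **Type 2:** (a) holds and $h_\tau(z\mid T-z)>0$. Put
$$Y=(\operatorname{cl}_\tau(e_\tau)\cap T)\setminus\{u,z\},\qquad D'=\operatorname{cl}_\tau(D\cup Y+u)\cap T.$$
Then $z\notin D'$. Remove $z$ from $T$, decrease $M$ by $2(|D'|-|D|)$, and replace $D$ by $D'$. The *index* of this move is the old value of $|D|-k_0$.
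- **Type 3:** (a) fails, so (b) holds. Remove from $T$ a vertex $v\in\{u,z\}$ minimising $\varphi_\tau(v\mid T-v)$, and decrease $M$ by $1$.

Each move preserves the invariants. If $\ell_i$ moves of type $i$ have been made, then
$$M=M_0-2(|D|-k_0)-2\ell_1-\ell_3. \tag{3}$$
By parity $\ell_3\le1$, and $\ell_3=0$ if $M_0$ is even. The indices of the type 2 moves strictly increase. Since (a) forces $M\ge2$, they form a set $I\subseteq\{0,\dots,J-1\}$.

Lemma 9 and (3) show that, at every move,
$$\deg_\tau(v,T)\le k_0+B\ \text{ for the removed vertex }v,\qquad \deg_\tau(u,T)+\deg_\tau(z,T)\le2(k_0+B). \tag{4}$$

**Lemma 10.** At every move, $|\operatorname{cl}_\tau(e_\tau)|\le c+2$.

*Proof.* Suppose $K=\operatorname{cl}_\tau(e_\tau)$ has size $r-j$ with $j\le m-3$. By (P2) and (F3),
$$q\ge x_{r-j}+\operatorname{miss}_\tau(K).$$
Here $\operatorname{miss}_\tau(K)\ge1$, because $e_\tau\notin H_\tau$. We also have
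$$x_{r-(m-3)}=(m-3)(1+\theta),\qquad x_{r-3}=(m-3)(1+\theta)+(m-6)(\tfrac12-\theta).$$
If $j=m-3$ or $3\le j\le m-3$, concavity gives $q\ge m-2+(m-3)\theta$, a contradiction. If $j=0$, then $q\ge\operatorname{miss}_\tau(V)\ge m-1$, also a contradiction.

The remaining cases are $j=1$, and $j=2$ with $m\ge6$. In both, $a-j\ge2$. We use (4) to count non-edges in $K$, recalling that $H_\tau$ only loses edges during the procedure.

- If $K\subseteq T$, then at least $2(|K|-2)+1-2(k_0+B)=2(a-j)-1$ non-edges meet $\{u,z\}$.
- If $K$ contains exactly one previously removed vertex, that vertex has at least $a-j$ non-neighbours in $K$. At least $2(a-j)-3$ further non-edges meet $\{u,z\}$.
- If $K$ contains at least two previously removed vertices, the first two give at least $(a-j)+(a-j-1)$ non-edges.

So $\operatorname{miss}_\tau(K)\ge2(a-j)-1$ in every case. For $j=1$ this is at least $a\ge(m-1)/2$, and at least $a+1$ if $m\ge6$. In particular it is at least $m/2$, since $a\ge3$ when $m=5$. Also $x_{r-1}=g\ge m/2-1$. For $j=2$ it is at least $3$, and $x_{r-2}=2g-1\ge m-3$. Either way $q\ge m-1$, a contradiction. ∎

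### 5.5. The charge of a move

Suppose a move at stage $\tau$ replaces $(D,T)$ by $(D',T')$, where $D'=D$ for types 1 and 3. Write $k=|D|$ and $k'=|D'|$. Its *charge* is
$$\varphi_\tau(T\mid D)-\varphi_\tau(T'\mid D')-\binom{k'}2+\binom k2,$$
and its *saving* is $W$ minus its charge. Put
$$\Delta=\frac{m'-1}2-g=\frac{d+1}2-\theta,\qquad\text{so that}\qquad W-k_0=2\Delta+g.$$

**Lemma 11.**

1. The $j$-th move of type 1 saves at least $2\Delta+g-(J-j)$, which is at least $\Delta$.
2. The type 2 move of index $i$ saves at least $\eta+h_0+\rho_i-(g-i)$, where $\rho_i:=c-|Y|\ge0$. If $i$ has a successor $i^+$ in $I$, then $\rho_i\ge d+1-i^+$.
3. A move of type 3 saves at least $\Delta$.

*Proof.* We omit the subscript $\tau$.

*Type 1.* The charge is $\deg(z,T)\le k+\lfloor M/2\rfloor-1$. By (3), this bound equals $k_0+J-j$.

*Type 2.* Put $K=Y\cup\{u,z\}$ and $D_1=D\cap Y$. Then $h(K)\le q$, no vertex of $T\setminus K$ lies in $\operatorname{cl}(K)$, and $|Y|\le c$ by Lemma 10. Since $h(z\mid T-z)>0$ and $h(u\mid D)>0$, property (P4) gives
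$$h(z\mid T-z)\le h(z\mid Y+u)-\deg(z,T\setminus K),$$
$$h(u\mid D)\le h(u\mid D_1)-\deg(u,D\setminus D_1).$$
As $uz\notin H_\tau$, the first inequality yields
$$\varphi(z\mid T-z)\le h(z\mid Y+u)+|Y|. \tag{5}$$
The second inequality and (P1) yield
$$h(D'\mid D)=h(u\mid D)+h(Y\mid D+u)\le h(Y+u\mid D_1)-\deg(u,D\setminus D_1).$$
By adding $u$ to $D$ first, we see that the number of edges in $D'$ but not in $D$ is at most $\deg(u,D)+\binom{k'}2-\binom k2-k$. Hence
$$\varphi(D'\mid D)\le h(Y+u\mid D_1)+|D_1|+\binom{k'}2-\binom k2-k.$$
Add this to (5) and apply (2) to $D_1$. The charge is at most
$$h(K)-h(D_1)+|D_1|+|Y|-k\le q-h_0+|Y|-i.$$
Since $W-q=\eta+c-g$, the stated saving follows. If $i^+$ exists, then $|Y|\le k'-1\le k_0+i^+-1$, which gives the bound on $\rho_i$.

*Type 3.* If $h(v\mid T-v)=0$ for some $v\in\{u,z\}$, then the charge is at most $k+(M-1)/2\le k_0+(m'-1)/2$. Otherwise define $Y$ and $K$ as for type 2. Then (5) holds, and it also holds with $u$ and $z$ exchanged. By (P1) and (2),
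$$\varphi(z\mid T-z)+\varphi(u\mid T-u)\le h(K)-h(Y)+2|Y|\le q+k_0+c<2k_0+m'-1.$$
So again the charge is at most $k_0+(m'-1)/2$, which equals $W-\Delta$. ∎

### 5.6. The final count

Let $k$ now be the final size of $D$, let $\ell$ be the total number of moves, and let $\Sigma$ be the total saving.

Initially $\varphi_{\tau_0}(D)\le h_0+\binom{|D|}2$. By (F2), decreasing $\tau$ does not decrease $\varphi_\tau(T\mid D)$, and the final value of this quantity is at most $W(r-\ell-k)$. So (F1) gives
$$E\le h_0+\binom k2+(\text{total charge})+W(r-\ell-k).$$
Equivalently,
$$x_k+\Sigma\le h_0. \tag{6}$$

The procedure stops with $M\le0$. Also $\operatorname{cl}_{\tau_0}(C)\ne V$, because $h_{\tau_0}(V)\ge m-1>h_0$ by (F1). Therefore
$$k_0+f\le k\le r-\max\{\ell,1\},\qquad\text{where }f=\Big\lceil\frac{M_0-\ell_3}2\Big\rceil-\ell_1\ge0.$$
By concavity, we contradict (6) if we show that $x_k+\Sigma>h_0$ at both ends of this interval, with $\Sigma$ held fixed.

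**The upper end.** If $\ell=0$, then $x_{r-1}=g>h_0$. Otherwise, match the terms of $x_{r-\ell}=\sum_{j=0}^{\ell-1}(g-j)$ with the moves, taking the type 2 moves first and in order.

A type 2 move matched with $j$ has index at least $j$. So its saving plus $g-j$ is at least $\eta+h_0$. For any other move, its saving plus $g-j$ is at least $\Delta+g-j=(m'-1)/2-j$. This is nonnegative, because each move reduces $\lceil M/2\rceil$, so that $\ell\le\lceil M_0/2\rceil$. The contribution for $j=0$ exceeds $h_0$ in either case, as required.

**The lower end.** We have
$$x_{k_0+f}=-m'\Delta+\sum_{i=0}^{f-1}(2\Delta+g-i).$$
This sum contains the terms with $0\le i<J-\ell_1$. The type 1 savings supply the terms with $J-\ell_1\le i<J$. If $M_0$ is odd, we gain at least one more $\Delta$: either from the type 3 move or, if there is none, from the extra term $i=J-\ell_1$ of the sum. Adding the type 2 savings, we get
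$$x_{k_0+f}+\Sigma\ge\Omega-(m'-M_0)\Delta,$$
where
$$\Omega=\sum_{\substack{0\le i<J\\ i\notin I}}(g-i)+\sum_{i\in I}(\eta+h_0+\rho_i).$$
It remains to prove
$$\Omega>h_0+(m'-M_0)\Delta. \tag{7}$$

Since $d<g\le(m-1)/2$, we have $m'\ge3d+2$. It follows that $d\le J-1$, including for the exceptional pairs. Assign a distinct summand of $\Omega$ to each $l\in\{1,\dots,d\}$ as follows.

- If $l\notin I$, assign $g-l$.
- If $l\in I$ has a predecessor $i$ in $I$, assign $\rho_i$, which is at least $d+1-l$.
- If $l=\min I$, assign the summand $g$ belonging to $i=0$, which is at least $d+1-l$.

A summand exceeding $h_0$ remains unassigned: $\eta+h_0$ if $I\ne\emptyset$, and $g$ otherwise. The only negative summands are terms $g-i$ with $i>g$. Writing $y_+=\max\{y,0\}$, we obtain
$$\Omega>h_0+\Gamma^+-\Gamma^-,\qquad \Gamma^+=\sum_{l=1}^d\min\{g-l,\,d+1-l\},\qquad \Gamma^-=\sum_{i=0}^{J-1}(i-g)_+.$$
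Since $J-1-g\le d/2$, we have $\Gamma^-\le\sum_{j\ge0}(d/2-j)_+$. Hence $\Gamma^-\le\Gamma^+$:

- if $d=0$, then $\Gamma^-=0$;
- if $d=1$, then $\Gamma^-\le\frac12\le\Gamma^+$, because $g\ge\frac32$;
- if $d\ge2$, then $\Gamma^-\le\binom d2\le\Gamma^+$, because $d/2\le d-1$ and $g>d$.

This proves (7) whenever $M_0=m'$. For $(m,m')=(6,7)$ we have $\Gamma^-=0$ and $\Gamma^+=1\ge\Delta$, so (7) holds again.

The other three exceptional pairs have $d=0$. Put $\zeta=(m-M_0)\Delta$. The assumption $q<Q(m/2+\theta)$ gives the last column below.

| $m$ | $J$ | $\zeta$ | $g-(J-1)$ | $\eta$ exceeds |
|---|---|---|---|---|
| $5$ | $2$ | $\frac12-\theta$ | $\frac12+\theta$ | $1-2\theta$ |
| $6$ | $2$ | $1-2\theta$ | $1+\theta$ | $\frac12-\theta$ |
| $7$ | $3$ | $\frac12-\theta$ | $\frac12+\theta$ | $\frac16-\frac\theta3$ |

In each row $J\eta>\zeta$, and $g-i\ge\zeta$ for all $i<J$. If $|I|=J$, then $\Omega\ge h_0+J\eta$. If $0<|I|<J$, then $\Omega\ge\eta+h_0+\zeta$. If $I=\emptyset$, then $\Omega\ge g+\zeta$. Each of these bounds exceeds $h_0+\zeta$. This proves (7) and completes the proof of Proposition 8. ∎

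## 6. The lower bounds in Theorems 1 and 3

We use Hoffman's error bound [7]: for a fixed feasible finite system of linear inequalities, every point that violates each inequality by at most $\delta$ is within $O(\delta)$ of a solution. Also, by Farkas' lemma, an infeasible system remains infeasible when relaxed by a sufficiently small $\delta$.

*Proof of Theorem 3.* Suppose that an algorithm with at most $N$ queries succeeds with probability bounded away from zero, along a sequence $p\to0$. Since $\psi(\nu)\le r-1$, we may assume $2N\le p^{-r}$. Make the algorithm deterministic and run it on $\min\{n,2N\}$ vertices. Define $W$ and $q$ by
$$p^{-W}=\min\{n,2N\},\qquad p^{-q}=2N.$$
Then $W\le\min\{\nu,q\}$. Proposition 6 gives a $\delta$-approximate $(W,q)$-profile with $\delta=O(\log L/L)$.

Fix its ordering, and fix which alternative holds in each maximum and each disjunction. Then (P1)–(P4), together with $W\le q$, become a linear system in the variables $(h,W,q)$. Only finitely many systems arise for a given $r$. So there is an exact $(W',q')$-profile with $W'\le q'$ and $|W-W'|+|q-q'|=O(\delta)$.

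Proposition 8 gives $q'\ge\psi(W')$. The function $\psi$ is nonincreasing, and it is Lipschitz on bounded intervals. Hence $q\ge\psi(\nu)-O(\delta)$, which says that $N\ge p^{-\psi(\nu)}L^{-O(1)}$. ∎

*Proof of Theorem 1(b).* The function $L\mapsto L\,\psi((\log n)/L)$ is piecewise linear, with slopes bounded in terms of $r$. So replacing $p$ by $p'$ changes $b^*$ by at most a constant factor. By Markov's inequality, the algorithm of Lemma 5 a.a.s. stays within the query bound of Theorem 3 for $G(n,p')$. It therefore succeeds with probability $o(1)$, and so does Builder. ∎

## 7. Proof of Theorem 2

Apply Lemma 5 and rename $p'$ as $p$. We obtain a query algorithm on $G(n,p)$, with $p\to0$ and $n\ge p^{-2}$, that receives at most $b=o(\max\{p^{-7}n^{-2},p^{-5/3}\})$ positive answers.

Let $n_0=\lceil p^{-8/3}\rceil$. If $n>n_0$, then a.a.s. the algorithm makes at most $n_0/2$ queries, so we can run it on $n_0$ vertices. We may therefore assume that
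$$p^{-2}\le n\le n_0,\qquad b=o(p^{-7}n^{-2}).$$
Put $s_0=1/(2np^3)$. Then $s_0=\Omega(p^{-1/3})$ and $s_0\le1/(2p)$. A.a.s. $G(n,p)$ has the following properties.

1. Its maximum degree is at most $7np$.
2. Every set of $s$ vertices spans at most $4ps^2+2s\log n$ edges.
3. Every set of $s\le s_0$ vertices with a common neighbour spans at most $10s$ edges.

The first two follow from the Chernoff bound and a union bound. For the third, note that $np/s\le(sp)^{-2}$ when $s\le s_0$. Its failure probability is thus at most
$$n\sum_{21\le s\le s_0}\Big(\frac{enp}s\Big)^s\Big(\frac{esp}{20}\Big)^{10s}\le n\sum_{21\le s\le s_0}(sp)^{8s}=o(1),$$
as one sees by splitting the last sum at $s=p^{-1/2}$.

Assume these properties, and let $G'$ be the graph of positive answers. A subgraph of $G'$ with minimum degree $d\ge1$ has at most $2b/d$ vertices. So property 2 gives $d=O(\sqrt{pb}+\log n)=o(s_0)$. Hence $G'$ has an acyclic orientation with all out-degrees at most $s_0$. We deduce three counts.

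- There are at most $10b$ triangles, by property 3 applied to the out-neighbourhoods.
- There are $O(bs_0np)=O(bn)$ paths with three edges. To see this, write the path as $wxyz$ with $x\to y$, and choose $wx$, then $y$, then $z$.
- There are at most $b^2=O(bn/p)$ pairs of disjoint edges.

So each of these three graphs $F_0$ has $O(bn^{v(F_0)-3}p^{e(F_0)-3})$ copies in $G'$.

Fix an ordering of the edges of $K_5$. Let $F$ be the spanning subgraph formed by the shortest initial segment whose edges do not all share a vertex. Then $F$ is a star together with one edge avoiding its centre, and possibly some isolated vertices. It arises from one of the three graphs $F_0$ by adding pendant and isolated vertices. By property 1, the number of labelled copies of $F$ in $G'$ is at most some deterministic $R=O(bn^2p^{e(F)-3})$.

Now drop the assumption of properties 1–3, and consider only the first $R$ labelled copies of $F$ that the algorithm finds. Such a copy can extend to a $K_5$ queried in the given order only if its other $10-e(F)$ pairs are unqueried when it is completed. In that case, they are all edges with conditional probability $p^{10-e(F)}$.

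Summing over these copies and over the $10!$ orderings, the algorithm finds $K_5$ with probability at most $o(1)+O(bn^2p^7)=o(1)$. ∎
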